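\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FL}{\mathcal{F}_L}
\newcommand{\FLc}{\mathcal{F}_L^{\,c}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bW}{\mathbf{W}}

\begin{document}

\title[Exact conditions for energy diminishing IMEX-RK methods]{Necessary and sufficient conditions for energy diminishing implicit-explicit Runge--Kutta methods for gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which stabilized implicit-explicit (IMEX) Runge--Kutta (RK) methods decrease the original energy of gradient flows for every time step. Fu, Tang and Yang proved that suitable stabilization constants exist if two matrices built from the Butcher tableaux are positive-definite. For a class of methods containing theirs, we prove that such constants exist if and only if one scalar rational function is positive on $[0,\infty)$. The same condition is necessary and sufficient for coercive flows whose nonlinearity is only locally Lipschitz. We also characterize the admissible constants. For commuting operators we find the exact range of the constant that multiplies the stiff operator, and for the methods of Fu, Tang and Yang with both constants given we show that energy decay is equivalent to a linear matrix inequality. As applications, the third-order Ascher--Ruuth--Spiteri scheme, which fails the earlier test, and all Richardson extrapolations of the stabilized Euler scheme decrease the Allen--Cahn and Cahn--Hilliard energies unconditionally with a zeroth-order stabilizer alone.
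\end{abstract}

\maketitle

\section{Introduction}

The solution of a gradient flow loses free energy, and a good time discretization should do so too, whatever the step size. We study this requirement for flows of the form
\begin{equation}\label{gf}
u_t=G(-Du+f(u)),\qquad \E(u)=-\tfrac12(Du,u)+F(u),\qquad F'=f,
\end{equation}
where $G$ and $D$ are self-adjoint and nonpositive. Phase field models supply the standard examples:
\begin{itemize}
\item the Allen--Cahn equation, with $G=-I$, $D=\epsilon^2\Delta$ and $f(u)=u^3-u$;
\item the Cahn--Hilliard equation, with $G=\Delta$ and the same $D$ and $f$.
\end{itemize}
Both decrease the energy
\begin{equation}\label{GL}
\E(u)=\int_\Omega\Big(\frac{\epsilon^2}{2}|\nabla u|^2+\frac14(u^2-1)^2\Big)dx .
\end{equation}

Implicit-explicit schemes are attractive here because they solve only linear systems. At first order they become unconditionally energy diminishing after a linear stabilizing term is added \cite{XT,SY,LQT}. Higher order has been reached with convex splitting RK methods \cite{SLL}, which are nonlinear, and with exponential RK methods \cite{FSY}. Under a restriction on the step size, energy decay is known for broad classes of implicit \cite{HL} and exponential \cite{QZZ} RK methods.

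The work closest to ours is that of Fu, Tang and Yang \cite{FTY}. They treat $-(1+\alpha)D+\beta I$ implicitly and the remainder explicitly, using an IMEX-RK method with coefficient matrices $A$ and $\hat A$, and they assume that $f$ is $L$-Lipschitz. Let $E_L$ be the lower triangular matrix of ones and put
\begin{equation}\label{HQ}
H_0=\hat A^{-1}E_L,\qquad Q=(\hat A^{-1}A-I)E_L+I .
\end{equation}
Their main result \cite[Theorem 3.1]{FTY} makes two assertions. For given $\alpha$ and $\beta$, the energy decreases for all step sizes if $H_0$, $\beta Q-\frac L2I$ and $(1+\alpha)Q-\frac12I$ have positive-definite symmetric parts. Hence suitable $\alpha$ and $\beta$ exist if $H_0$ and $Q$ have positive-definite symmetric parts. Liao, Wang and Wen \cite{LWW} obtained a condition of the same kind for tableaux with a nonzero first implicit column. Li, Niu and Yang \cite{LNY} kept the matrix conditions and removed the Lipschitz assumption for the phase field crystal model. These conditions are only sufficient, as is remarked in \cite{FTY}. They leave undecided every scheme that violates them, including the widely used third-order scheme of \cite{ARS}. Separate necessary and sufficient conditions are available for multistep IMEX methods on linear problems \cite{RSSZ}, but we know of no characterization for the present problem.

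In this work we replace both assertions of \cite[Theorem 3.1]{FTY} by equivalences.
\begin{itemize}
\item \emph{Existence of stabilizers} (Theorem \ref{main}). In the setting of \cite{FTY}, suitable $\alpha,\beta$ exist if and only if
\begin{equation}\label{crit}
\mathbf 1^T(zH_0+Q)^{-1}\mathbf 1>0\qquad\text{for all }z\ge0,
\end{equation}
where $\mathbf 1=(1,\dots,1)^T$. The theorem holds for a larger class of tableaux, and the criterion is unchanged for coercive flows without a global Lipschitz condition.
\item \emph{The range of $\alpha$} (Theorem \ref{alpha}). When $G$ and $D$ commute, as in the examples above, a scalar inequality decides exactly for which $\alpha$ some $\beta$ exists.
\item \emph{Given $\alpha$ and $\beta$} (Theorem \ref{lmi}). In the setting of \cite{FTY}, unconditional energy decay is equivalent to a linear matrix inequality of size $3s+1$, where $s$ is the number of stages.
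\end{itemize}
The earlier matrix conditions force every stage to lie below the initial energy level. We estimate only the completed step, which we compare with the step for a frozen gradient in the norm defined by the stabilized operator.

Section \ref{sec2} fixes the setting. Section \ref{sec3} contains the main theorem and its application to the Allen--Cahn and Cahn--Hilliard equations. The admissible constants are characterized in Section \ref{sec4}. Section \ref{sec5} applies the criteria to particular schemes, and Section \ref{sec6} closes with some remarks.

\section{Preliminaries}\label{sec2}

\subsection{Gradient flows and stabilization}
Let $H$ be a real Hilbert space with inner product $(\cdot,\cdot)$. The operators $G$ and $D$ are self-adjoint and nonpositive, and $G$ has a bounded inverse. For the Cahn--Hilliard equation we subtract the conserved mean and let $H$ consist of the mean-zero functions. Put
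\[
K=-D,\qquad V=\operatorname{dom}K^{1/2},\qquad \|u\|_V^2=\|K^{1/2}u\|^2+\|u\|^2,
\]
and write $\langle\cdot,\cdot\rangle$ for the pairing of $V'$ and $V$. We assume $F\in C^1(V)$, so that $\E'(u)=Ku+f(u)\in V'$. We say that $G$ and $D$ \emph{commute} if $G^{-1}$ and $(I+K)^{-1}$ do. Three classes of flows will be used.
\begin{itemize}
\item $\FL$ consists of all flows \eqref{gf}, on any $H$, for which $F$ has an $L$-Lipschitz gradient $f:H\to H$. Here $L>0$.
\item $\FLc$ consists of the flows in $\FL$ for which $G$ and $D$ commute.
\item A flow is \emph{coercive and locally Lipschitz} if the sublevel sets of $\E$ are bounded in $V$ and $f:V\to V'$ is Lipschitz on bounded sets.
\end{itemize}
Following \cite{FTY}, we choose $\alpha>-1$ and $\beta>0$ and split \eqref{gf} as
\[
u_t=\mathcal Lu+N(u),\qquad \mathcal L=GS,\qquad N(u)=G(\E'(u)-Su),\qquad S=(1+\alpha)K+\beta I .
\]
The norm $\|x\|_S=\langle Sx,x\rangle^{1/2}$ is equivalent to that of $V$. We write $\kappa_\alpha=1/(1+\alpha)$.

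\subsection{Implicit-explicit Runge--Kutta schemes}
One step of size $\tau>0$ reads
\begin{equation}\label{scheme}
\begin{aligned}
v_0&=u_n,\qquad v_i=v_0+\tau\Big(\sum_{j=0}^i a_{ij}\mathcal Lv_j+\sum_{j=1}^i\hat a_{ij}N(v_{j-1})\Big),\quad 1\le i\le s,\\
u_{n+1}&=v_0+\sum_{i=1}^s\gamma_i(v_i-v_0).
\end{aligned}
\end{equation}
We assume throughout that
\begin{equation}\label{standing}
a_{ii}>0,\qquad \sum_{j=0}^ia_{ij}=\sum_{j=1}^i\hat a_{ij}=c_i,\qquad \gamma^Tc=1 .
\end{equation}
Let $A=(a_{ij})_{i,j=1}^s$ and $\hat A=(\hat a_{ij})_{i,j=1}^s$. The scheme is \emph{regular} if $\gamma=(0,\dots,0,1)^T$ and $\hat A$ is invertible. The schemes of \cite{FTY} are regular and have $a_{i0}=0$. The scheme is \emph{energy diminishing} on a class of flows if $\E(u_{n+1})\le\E(u_n)$ for every flow in the class, every $u_n\in V$ and every $\tau>0$.

Let $B$ be the strictly lower triangular matrix with $B_{ij}=\hat a_{i,j+1}$ for $j<i$, and put
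\[
P=(-\tau G)^{-1},\qquad x_i=v_i-v_0,\qquad d_i=f(v_i)-f(v_0).
\]
Apply $P$ to \eqref{scheme}. The terms containing $Sv_0$ cancel by \eqref{standing}, and the columns $x=(x_i)_{i=1}^s$, $d=(d_i)_{i=1}^s$ satisfy
\begin{equation}\label{stage}
Px+(A-B)Sx+BKx=-c\,\E'(u_n)-Bd,\qquad u_{n+1}=u_n+\gamma^Tx .
\end{equation}
Operators act on each component and matrices act on the stage index. We take \eqref{stage}, read in $V'$, as the definition of the scheme. Each stage inverts $P+a_{ii}S:V\to V'$, so $u_{n+1}\in V$ is well defined and depends continuously on $u_n$.

\subsection{The dissipation function}
For $z\ge0$ and $\kappa\in\R$ define
\begin{equation}\label{phi}
\begin{gathered}
\xi(z,\kappa)=\big(zI+A-(1-\kappa)B\big)^{-1}c,\qquad T(z,\kappa)=\big(zI+A-(1-\kappa)B\big)^{-1}B,\\
\varphi=\gamma^T\xi,\qquad R=1-\kappa\varphi,\qquad \psi=\varphi-\tfrac12\kappa\varphi^2 .
\end{gathered}
\end{equation}
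If $H=\R$, $S=1$, $P=z$ and $\E''\equiv\kappa$, then $u_{n+1}-u_n=-\varphi\,\E'(u_n)$ and the energy changes by $-\psi\,\E'(u_n)^2$. The function $R$ is the usual amplification factor, and $2\kappa\psi=1-R^2$.

The matrix $T$ is strictly lower triangular. All functions in \eqref{phi} are continuous, and they are polynomials in $\kappa$. As $z\to\infty$ we have $z\xi\to c$, $zT\to B$ and $z\psi\to1$, uniformly for bounded $\kappa$. This has two consequences on a strip $z\ge0$, $0\le\kappa\le\bar\kappa$. First, there is $\Lambda=\Lambda(\bar\kappa)\ge\max(1,\bar\kappa)$ such that, in Euclidean and operator norms,
\begin{equation}\label{Lambda}
|\xi|,\ |\varphi|,\ |T|,\ |\gamma^TT|\ \le\ \frac{\Lambda}{1+z}.
\end{equation}
Second, if $\psi>0$ on the strip, then $\psi\ge\mu/(1+z)$ there for some $\mu>0$.

We call the scheme \emph{nondegenerate} if there is no $z\ge0$ for which $\varphi(z,\cdot)$ is the zero polynomial. Every regular scheme is nondegenerate, since forward substitution gives
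\begin{equation}\label{lead}
\xi_i(z,\kappa)=(-\kappa)^{i-1}\prod_{j=1}^i\frac{\hat a_{jj}}{z+a_{jj}}+\text{terms of lower degree in }\kappa .
\end{equation}
So is every scheme whose implicit stability function omits the value $1$ on $[-\infty,0)$, because that function equals $R(z,1)$ at $-1/z$.

\section{Energy decreasing property}\label{sec3}

\subsection{Main theorem}

\begin{theorem}\label{main}
For a nondegenerate scheme \eqref{scheme} and any $L>0$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\varphi(z,0)=\gamma^T(zI+A-B)^{-1}c>0$ for all $z\ge0$.
\item[(ii)] There is $C$ such that the scheme is energy diminishing on $\FL$ whenever $1+\alpha\ge C$ and $\beta\ge CL$.
\item[(iii)] The scheme is energy diminishing on $\FL$ for some $\alpha>-1$ and $\beta>0$.
\item[(iv)] For some $\beta>0$ it is energy diminishing for all scalar equations $u'=-f(u)$ with $L$-Lipschitz $f$, where $G=-1$ and $D=0$.
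\item[(v)] For every coercive and locally Lipschitz flow and every $\E_0\in\R$ there is $\sigma$ such that $\alpha,\beta\ge\sigma$ and $\E(u_n)\le\E_0$ imply $\E(u_{n+1})\le\E(u_n)$ for all $\tau>0$.
\end{enumerate}
If they hold, put $\mu=\inf_{z\ge0}(1+z)\varphi(z,0)>0$. One can take $C=10\Lambda(0)^4/\mu$, and with this $C$ in {\rm(ii)}, or a suitable $\sigma$ in {\rm(v)},
\begin{equation}\label{law}
\E(u_{n+1})-\E(u_n)\le-\frac\mu2\big\langle\E'(u_n),(P+S)^{-1}\E'(u_n)\big\rangle .
\end{equation}
\end{theorem}

By induction, (v) gives decay for all $n$ and all sequences of step sizes, with constants determined by the initial energy.

Sufficiency rests on the following estimate, stated so that it also serves in Section \ref{sec4}. Comparison with a linear step is familiar from the small-step results \cite{HL,QZZ}. Here the small parameter comes from the stabilization and not from $\tau$.

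\begin{lemma}\label{step}
Let $\bP,\bK,\bW$ be commuting, bounded, nonnegative self-adjoint operators on a Hilbert space $X$, with $\bK\le\bar\kappa I$. Let $\Lambda=\Lambda(\bar\kappa)$, and evaluate the functions \eqref{phi} at $(\bP,\bK)$. Suppose that
\begin{equation}\label{h1}
\psi\ge10\Lambda^4\,\bW^2(I+\bP)^{-2}.
\end{equation}
Let $g\in X$, and let $\Phi\in C^1(X)$ satisfy $\Phi(0)=0$ and
\begin{equation}\label{h2}
|(\nabla\Phi(u),y)|\le\|\bW u\|\,\|\bW y\|\qquad\text{for }\|u\|\le2\Lambda\|g\|,\ y\in X .
\end{equation}
If $x\in X^s$ solves $x=-\xi g-T(\nabla\Phi(x_j))_{j=1}^s$, then $x_*=\gamma^Tx$ satisfies
\[
(g,x_*)+\tfrac12(\bK x_*,x_*)+\Phi(x_*)\le-\tfrac12(\psi g,g).
\]
\end{lemma}

\begin{proof}
By the spectral theorem we may regard $\bP,\bK,\bW$ as multiplication by functions $z,\kappa,\omega$. From \eqref{h1}, $\psi\le\varphi\le\Lambda/(1+z)$ and $R^2=1-2\kappa\psi$ we get, almost everywhere,
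\begin{equation}\label{small}
\frac{\omega^2}{(1+z)^2}\le\frac{\omega^2}{1+z}\le\frac1{10\Lambda^3},\qquad |R|\le1 .
\end{equation}
Put $\rho=\|\omega g/(1+z)\|$. Consider any $e\in X^s$ such that $\tilde x=-\xi g-\omega Te$ satisfies $\|e\|\le\|\omega\tilde x\|$. By \eqref{Lambda} and \eqref{small}, both $\|\omega\tilde x\|$ and $\|\omega\gamma^T\tilde x\|$ are at most $\Lambda\rho+\|e\|/10$. Hence
\begin{equation}\label{b1}
\|e\|\le2\Lambda\rho,\qquad\|\omega\gamma^T\tilde x\|\le2\Lambda\rho .
\end{equation}
Since $\rho\le(10\Lambda^3)^{-1/2}\|g\|$, we also have
\begin{equation}\label{b2}
\|\tilde x\|,\ \|\gamma^T\tilde x\|\le\Lambda\|g\|+\Lambda(10\Lambda^3)^{-1/2}\|e\|\le2\Lambda\|g\| .
\end{equation}

If $\|x_j\|\le2\Lambda\|g\|$, then \eqref{h2} and the Riesz theorem give $\nabla\Phi(x_j)=\omega e_j$ with $\|e_j\|\le\|\omega x_j\|$. Suppose this is so for all $j<i$, and set $e_j=0$ for $j\ge i$. As $T$ is strictly lower triangular, $\tilde x_j=x_j$ for $j\le i$. Thus $\|e\|\le\|\omega\tilde x\|$, and \eqref{b2} gives $\|x_i\|\le2\Lambda\|g\|$. By induction, $x=-\xi g-\omega Te$ with $\|e\|\le\|\omega x\|$, and \eqref{b1}, \eqref{b2} hold for $\tilde x=x$.

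Write $x_*=-\varphi g-h$ with $h=\omega\gamma^TTe$. Then
\[
(g,x_*)+\tfrac12(\kappa x_*,x_*)=-(\psi g,g)-(Rg,h)+\tfrac12(\kappa h,h).
\]
By \eqref{Lambda}, \eqref{small}, \eqref{b1} and $\kappa\le\Lambda$,
\[
|(Rg,h)|\le\Lambda\rho\|e\|\le2\Lambda^2\rho^2,\qquad
\tfrac12(\kappa h,h)\le\frac{\Lambda}{2}\,\frac{\Lambda^2}{10\Lambda^3}\|e\|^2\le\tfrac15\Lambda^2\rho^2 .
\]
By \eqref{b2} we may integrate \eqref{h2} along the segment from $0$ to $x_*$, which gives $\Phi(x_*)\le\frac12\|\omega x_*\|^2\le2\Lambda^2\rho^2$. These three terms sum to at most $5\Lambda^2\rho^2$, and this is at most $\frac12(\psi g,g)$ by \eqref{h1}.
\end{proof}

\begin{corollary}\label{cor}
Let $g=S^{-1}\E'(u_n)$ and $\mu>0$. The law \eqref{law} holds for all $\tau>0$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\varphi(z,0)\ge\mu/(1+z)$ for $z\ge0$ and, with $\Lambda=\Lambda(0)$,
\begin{equation}\label{rel}
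|\langle\E'(u_n+u)-\E'(u_n),y\rangle|\le\frac{\mu}{10\Lambda^4}\|u\|_S\|y\|_S\quad\text{for }\|u\|_S\le2\Lambda\|g\|_S,\ y\in V .
\end{equation}
\item[(b)] $G$ and $D$ commute, $\psi\ge\mu/(1+z)$ on $[0,\infty)\times[0,\kappa_\alpha]$, and \eqref{rel} holds with $\Lambda=\Lambda(\kappa_\alpha)$ and with $f$ in place of $\E'$ on its left side.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma \ref{step} on $X=(V,\|\cdot\|_S)$ with $\bP=S^{-1}P$ and $\bW^2=\mu(10\Lambda^4)^{-1}I$. In case (a) take $\bK=0$ and $\Phi(u)=\E(u_n+u)-\E(u_n)-\langle\E'(u_n),u\rangle$. In case (b) take
\begin{equation}\label{choice}
\bK=S^{-1}K\le\kappa_\alpha I,\qquad\Phi(u)=F(u_n+u)-F(u_n)-\langle f(u_n),u\rangle .
\end{equation}
In both cases the operators are bounded, nonnegative and self-adjoint on $X$, and they commute. Multiplying \eqref{stage} by $S^{-1}$ gives the equation for $x$ in the lemma, and the quantity estimated there is $\E(u_{n+1})-\E(u_n)$. Finally, $((I+\bP)^{-1}g,g)_S=\langle\E'(u_n),(P+S)^{-1}\E'(u_n)\rangle$.
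\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii). For a flow in $\FL$, the Cauchy--Schwarz inequality gives
\[
|\langle\E'(u_n+u)-\E'(u_n),y\rangle|\le\|K^{1/2}u\|\|K^{1/2}y\|+L\|u\|\|y\|\le\max\Big(\frac1{1+\alpha},\frac L\beta\Big)\|u\|_S\|y\|_S .
\]
So Corollary \ref{cor}(a) applies with the stated $C$. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate.

(iv)$\Rightarrow$(i). Suppose $\varphi(z_0,0)\le0$ for some $z_0\ge0$, and let $\beta>0$ be arbitrary. Take $u_n=0$ and $f=\beta h$, where $h$ is positive and $(L/\beta)$-Lipschitz with $h(0)=1$. With $z=1/(\tau\beta)$, equation \eqref{stage} becomes
\begin{equation}\label{scalar}
x=-\xi(z,0)-T(z,0)\big(h(x_j)-1\big)_{j=1}^s .
\end{equation}
Since $f>0$, the energy increases if $\gamma^Tx>0$. The solution of \eqref{scalar} is continuous in $z\ge0$. It therefore suffices to find $h$ with $\gamma^Tx>0$ at $z=z_0$, even when $z_0=0$. If $\varphi(z_0,0)<0$, take $h\equiv1$.

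Now let $\varphi(z_0,0)=0$, and abbreviate $\xi=\xi(z_0,0)$, $T=T(z_0,0)$. By nondegeneracy there is $\kappa\in(0,L/\beta]$ with $\varphi(z_0,\kappa)\ne0$. The vector $y=-\xi(z_0,\kappa)$ satisfies $y=-\xi-\kappa Ty$ and $\gamma^Ty\ne0$. For real $t$ put
\[
\delta=t\kappa y,\qquad x=-\xi-T\delta=-(1-t)\xi+ty,
\]
and let all components with index $0$ be zero. We claim that for small $|t|$
\[
|\delta_i-\delta_j|\le\kappa|x_i-x_j|,\qquad0\le i,j\le s .
\]
If $\xi_i=\xi_j$, this is an equality for every $t$. If $\xi_i\ne\xi_j$, the left side tends to $0$ with $t$ and the right side has a positive limit. Choose $t$ so small that also $|\delta_i|<1$ for all $i$, and choose its sign so that $\gamma^Tx=t\gamma^Ty>0$. Let $h$ be the piecewise linear function with $h(x_i)=1+\delta_i$, constant beyond the extreme nodes. It is positive and $\kappa$-Lipschitz, and $x$ solves \eqref{scalar}. Thus (iv) fails.

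(i)$\Rightarrow$(v). If $\alpha,\beta\ge\sigma\ge1$, then $\|u\|_S^2\ge\sigma\|u\|_V^2$ and $\|g\|_S\le\|\E'(u_n)\|_{V'}$. On $\{\E\le\E_0\}$ both $\|u_n\|_V$ and $\|\E'(u_n)\|_{V'}$ are bounded. Hence the points $u_n+u$ in \eqref{rel} lie in a bounded subset of $V$ that does not depend on $u_n$, $\alpha$, $\beta$ or $\tau$. Let $L'$ be the Lipschitz constant of $\E':V\to V'$ on that set. Then \eqref{rel} holds as soon as $\sigma\ge10\Lambda^4L'/\mu$.

(v)$\Rightarrow$(iv). Suppose (iv) fails. For each integer $m\ge1$ there is then an $L$-Lipschitz $f_m$ for which some step with $\beta=m$ increases the energy. Replace $f_m(u)$ by $af_m((u-b)/a)$ with $a>0$. By \eqref{stage}, this maps each stage $v$ to $b+av$ and multiplies the energy increment by $a^2$. We may therefore assume that all stages and $u_{n+1}$ lie in an interval $I_m\subset[2^{-m},2^{-m}+4^{-m-1}]$ on which $|f_m|\le4^{-m}$.

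For $m<m'$ the distance between $I_m$ and $I_{m'}$ is at least $2^{-m-2}$. So the function equal to $f_m$ on each $I_m$ is Lipschitz, and it extends to a Lipschitz $f$ on $\R$ with $f(u)=u$ for $|u|\ge2$. The flow $u'=-f(u)$ is coercive and locally Lipschitz. For every $\alpha$ and every $\beta=m$, some step starting in $[0,1]$ increases its energy. Thus (v) fails.
\end{proof}

\begin{remark}
For a regular scheme, $BE_L=\hat A(E_L-I)$ gives $zH_0+Q=\hat A^{-1}(zI+A-B)E_L$. Since $\hat A\mathbf 1=c$ and $\gamma^TE_L=\mathbf 1^T$, we obtain $\varphi(z,0)=\mathbf 1^T(zH_0+Q)^{-1}\mathbf 1$, so (i) is \eqref{crit}. The hypothesis of \cite{FTY} makes the quadratic form of $(zH_0+Q)^{-1}$ positive in every direction. Only the direction $\mathbf 1$ matters. Since $z\varphi\to1$, the test asks that one polynomial of degree $s-1$ have no root in $[0,\infty)$.
\end{remark}

\begin{remark}
For regular tableaux the assumption $a_{ii}>0$ excludes no energy diminishing scheme. Decay for $u'=-\beta\kappa u$ forces $|1-\kappa\varphi(z,\kappa)|\le1$ for $0\le\kappa\le L/\beta$, at every $z>0$ where the step is defined. The coefficients of $\varphi(z,\cdot)$ are then bounded in $z$. If $a_{ii}\le0$, the leading coefficient in \eqref{lead} is unbounded as $z\downarrow-a_{ii}$.
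\end{remark}

\subsection{Application to Allen--Cahn and Cahn--Hilliard equations}
Let $\Omega\subset\R^d$, $d\le3$, be a box with periodic or homogeneous Neumann conditions, and let $0<\epsilon\le1$. We use the quartic energy \eqref{GL} without truncation.

\begin{theorem}\label{ACCH}
{\rm(a)} Suppose $\psi>0$ on $[0,\infty)\times[0,\kappa_\alpha]$. For each $\E_0$ there is $C$, depending only on the tableau, $\alpha$, $\Omega$ and $\E_0$, with the following property. If
\[
u_0\in H^1(\Omega),\qquad\E(u_0)\le\E_0,\qquad\beta\ge C\epsilon^{-2d/(4-d)},
\]
then $\E(u_{n+1})\le\E(u_n)$ for all $n$ and all step sizes, for both the Allen--Cahn and the Cahn--Hilliard equation.

{\rm(b)} Suppose $\varphi(z_0,0)<0$ for some $z_0\ge0$, and $\epsilon^2\lambda<1$, where $\lambda$ is the least positive eigenvalue of $-\Delta$. Then for every $\alpha>-1$ and $\beta>0$ some step for the Cahn--Hilliard equation increases the energy.
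\end{theorem}

By continuity and $z\psi\to1$, condition (i) of Theorem \ref{main} implies the hypothesis of (a) for all large $\alpha$.

\begin{proof}
(a) Constants below depend only on the quantities listed. For $\beta\ge1$ the Gagliardo--Nirenberg inequality gives
\[
\|u\|_{L^4}^2\le C\big(\|\nabla u\|^{d/2}\|u\|^{2-d/2}+\|u\|^2\big)\le\theta\|u\|_S^2,\qquad\theta=C\epsilon^{-d/2}\beta^{d/4-1}.
\]
Assume $\theta\le1$ and $\E(u_n)\le\E_0$. Then $\epsilon\|\nabla u_n\|+\|u_n\|_{L^4}\le C$, so
\[
|\langle\E'(u_n),y\rangle|\le\epsilon^2\|\nabla u_n\|\|\nabla y\|+\|u_n^3-u_n\|_{L^{4/3}}\|y\|_{L^4}\le C\|y\|_S .
\]
Hence $\|g\|_S\le C$, and $\|u\|_S\le2\Lambda\|g\|_S$ implies $\|u\|_{L^4}\le C$. For such $u$, H\"older's inequality gives
\[
|\langle f(u_n+u)-f(u_n),y\rangle|\le C\|u\|_{L^4}\|y\|_{L^4}\le C\theta\|u\|_S\|y\|_S .
\]
The assumed lower bound on $\beta$, with a large enough constant, makes $\theta$ as small as Corollary \ref{cor}(b) requires. Induction on $n$ completes the proof.

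(b) By continuity we may assume $z_0>0$. Let $e$ be a normalized eigenfunction for $\lambda$, let $m$ be a constant, and put
\[
\sigma=(1+\alpha)\epsilon^2\lambda+\beta,\qquad\kappa=\frac{\epsilon^2\lambda+3m^2-1}{\sigma},\qquad\tau=\frac1{z_0\lambda\sigma}.
\]
Choose $m$ so that $\kappa$ is positive and so small that $R=R(z_0,\kappa)>1$. The step is a smooth, mass-preserving map on $H^1$ that fixes $m$. Linearizing \eqref{stage} shows that $u_n=m+ae$ gives $u_{n+1}=m+aRe+O(a^2)$ in $H^1$. Since $m$ is a critical point of $\E$ at fixed mass,
\[
\E(u_{n+1})-\E(u_n)=\tfrac12\kappa\sigma(R^2-1)a^2+O(a^3),
\]
which is positive for small $a\neq0$.
\end{proof}

\section{The admissible stabilization constants}\label{sec4}

For points $x_i$ and vectors $d_i$ in a Hilbert space, put
\begin{equation}\label{q}
q_{ij}=\tfrac12(d_i+d_j,x_j-x_i)+\frac L4\|x_j-x_i\|^2-\frac1{4L}\|d_j-d_i\|^2 .
\end{equation}
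We use the following \emph{interpolation theorem}. If $\Phi$ has an $L$-Lipschitz gradient, $\Phi(x_i)=\Phi_i$ and $\nabla\Phi(x_i)=d_i$, then
\begin{equation}\label{interp}
\Phi_j-\Phi_i\le q_{ij}\qquad\text{for all }i,j .
\end{equation}
Conversely, finitely many triples $(x_i,d_i,\Phi_i)$ in a Euclidean space that satisfy \eqref{interp} come from such a function. This is the theorem of Taylor, Hendrickx and Glineur \cite[Theorem 4]{THG}, applied to the convex function $\Phi+\frac L2\|\cdot\|^2$, whose gradient is $2L$-Lipschitz. The first assertion is the standard inequality for smooth convex functions and holds in any Hilbert space.

\subsection{The range of $\alpha$}

\begin{theorem}\label{alpha}
For a nondegenerate scheme, $\alpha>-1$ and $L>0$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is $\mu>0$ such that
\begin{equation}\label{strip}
\psi(z,\kappa)\ge\mu\,\frac{1-\kappa/\kappa_\alpha}{1+z}\qquad\text{for }z\ge0,\ 0\le\kappa\le\kappa_\alpha .
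\end{equation}
\item[(ii)] The scheme is energy diminishing on $\FLc$ for some $\beta>0$.
\end{enumerate}
If they hold, every $\beta\ge10\Lambda(\kappa_\alpha)^4L/\mu$ is admissible.
\end{theorem}

Necessity uses the fact that, on finitely many points, a small linear vector field agrees with a gradient even if it is not symmetric. The proof is the shortest-path construction known from cyclic monotonicity \cite[\S24]{Roc}.

\begin{lemma}\label{field}
Let $x_0=0,x_1,\dots,x_m\in\R^2$, let $\eta=L/(16(m+1))$, and let $M$ be a $2\times2$ matrix with $|M|\le\eta$. There is $\Phi$ with $L$-Lipschitz gradient such that $\Phi(0)=0$, $\nabla\Phi(x_i)=Mx_i$ for all $i$, and $\Phi(x_m)\ge\eta|x_m|^2$.
\end{lemma}

\begin{proof}
Put $d_i=Mx_i$ and give the directed edge $(i,j)$ the weight $q_{ij}$. The last two terms in \eqref{q} sum to at least $\frac L8|x_j-x_i|^2$. Consider a path from $i$ to $j$ with at most $m+1$ edges and Euclidean length $\ell$. Each of its vertices $k$ has $|d_k-d_i|\le\eta\ell$, so its weight is at least
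\[
(d_i,x_j-x_i)-\eta\ell^2+\frac{L\ell^2}{8(m+1)}=(d_i,x_j-x_i)+\eta\ell^2 .
\]
Thus no simple cycle has negative weight, and the least weight $\Phi_j$ of a path from $0$ to $j$ is attained on a simple path. These numbers satisfy $\Phi_0=0$ and \eqref{interp}, and $\Phi_m\ge\eta|x_m|^2$ because $d_0=0$. Apply the interpolation theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alpha}]
(i)$\Rightarrow$(ii). Use Lemma \ref{step} as in the proof of Corollary \ref{cor}, with the choice \eqref{choice} but with
\[
\bW^2=LS^{-1}=\frac L\beta\big(I-\bK/\kappa_\alpha\big).
\]
Then $\|\bW u\|_S^2=L\|u\|^2$, so \eqref{h2} is the Lipschitz condition. Condition \eqref{h1} follows from \eqref{strip} when $\beta\ge10\Lambda^4L/\mu$.

(ii)$\Rightarrow$(i). Fix $z>0$, $0\le\kappa<\kappa_\alpha$ and $0\le\kappa'\le\kappa_\alpha/2$. Put $\sigma=\beta/(1-\kappa/\kappa_\alpha)$ and $\sigma'=\beta/(1-\kappa'/\kappa_\alpha)\le2\beta$. On $H=\R^2$ take $K=\operatorname{diag}(\kappa\sigma,\kappa'\sigma')$, so that $S=\operatorname{diag}(\sigma,\sigma')$. Take $\tau=1$ and choose $G$ so that $P=zS$. With $\eta=L/(16(s+2))$ define
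\[
x_i=\Big(-\xi_i(z,\kappa),\ \frac{\eta}{\sigma'}\big(T(z,\kappa')\xi(z,\kappa)\big)_i\Big),\quad1\le i\le s,\qquad x_{s+1}=\sum_{i=1}^s\gamma_ix_i .
\]
Let $\Phi$ be given by Lemma \ref{field} with $m=s+1$ and $Mu=(0,\eta u^{(1)})$, and set $F(u)=\sigma u^{(1)}+\Phi(u)$. This flow belongs to $\FLc$. For $u_n=0$ the points $x_i$ solve \eqref{stage}, whose two components read
\[
\sigma\big(zI+A-(1-\kappa)B\big)x^{(1)}=-\sigma c,\qquad\sigma'\big(zI+A-(1-\kappa')B\big)x^{(2)}=-\eta Bx^{(1)} .
\]
Hence $u_{n+1}=x_{s+1}=(-\varphi(z,\kappa),\eta b/\sigma')$, where $b=\gamma^TT(z,\kappa')\xi(z,\kappa)$. By (ii),
\begin{equation}\label{twod}
0\ge\E(u_{n+1})-\E(0)\ge-\sigma\psi(z,\kappa)+\eta\Big(\varphi(z,\kappa)^2+\frac{\eta^2b^2}{4\beta^2}\Big).
\end{equation}
The resolvent identity gives $\varphi(z,\kappa')=\varphi(z,\kappa)+(\kappa-\kappa')b$, and therefore
\[
\varphi(z,\kappa')^2\le(1+\kappa_\alpha^2)\big(\varphi(z,\kappa)^2+b^2\big).
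\]
Insert this in \eqref{twod} and maximize over $\kappa'$. For a constant $\mu_1>0$ independent of $z$ and $\kappa$,
\[
\psi(z,\kappa)\ge\mu_1(1-\kappa/\kappa_\alpha)\max_{0\le\kappa'\le\kappa_\alpha/2}\varphi(z,\kappa')^2 .
\]
By continuity this also holds for $z=0$ and for $\kappa=\kappa_\alpha$. The maximum is continuous in $z\ge0$, and it is positive by nondegeneracy. This proves \eqref{strip} for $z$ in any bounded interval. For large $z$ it follows from $z\psi\to1$.
\end{proof}

\begin{remark}
Let $\kappa_*$ be the infimum of those $\kappa\ge0$ for which $\psi(z,\kappa)\le0$ at some $z\ge0$, and put $\alpha_*=1/\kappa_*-1\in[-1,\infty]$. A suitable $\beta$ exists for $\alpha>\alpha_*$ and does not exist for $\alpha<\alpha_*$, while \eqref{strip} decides the endpoint. For $\kappa>0$, the inequality $\psi>0$ says that $|R|<1$. The threshold for nonlinear energy decay is thus determined by the scalar linear test equation.
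\end{remark}

\subsection{An exact condition for given $\alpha$ and $\beta$}
Let the scheme be regular. For variables $x,y,w\in\R^s$ and $r\in\R$, put $x_0=w_0=0$ and
\begin{equation}\label{gd}
\begin{gathered}
(g_0,\dots,g_{s-1})^T=-\hat A^{-1}\big(y+(A-B)((1+\alpha)w+\beta x)\big),\\
d_j=g_j-g_0-w_j\quad(0\le j<s),\qquad d_s=r .
\end{gathered}
\end{equation}
The variables $y$ and $w$ stand for $Px$ and $Kx$. Call numbers $\lambda_{ij}\ge0$, indexed by $0\le i\ne j\le s$, \emph{admissible weights} if $\sum\lambda_{ij}(t_j-t_i)=t_s-t_0$ for all $t\in\R^{s+1}$. With $q_{ij}$ from \eqref{q}, define the quadratic form
\[
\Psi_\lambda(x,y,w,r)=g_0x_s+\tfrac12w_sx_s+\sum_{i\ne j}\lambda_{ij}q_{ij}.
\]

\begin{theorem}\label{lmi}
Let the scheme be regular, and fix $\alpha>-1$, $\beta>0$ and $L>0$.
\begin{enumerate}
\item[(a)] It is energy diminishing on $\FL$ if and only if there are admissible weights and matrices $U_1,U_2\in\R^{s\times s}$ with positive-semidefinite symmetric parts such that
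\begin{equation}\label{LMI}
\Psi_\lambda(x,y,w,r)+x^TU_1y+x^TU_2w\le0\qquad\text{on }\R^{3s+1}.
\end{equation}
\item[(b)] It is energy diminishing on $\FLc$ if and only if there are admissible weights such that $\Psi_\lambda(x,px,kx,r)\le0$ for all $x\in\R^s$, $r\in\R$ and $p,k\ge0$.
\end{enumerate}
\end{theorem}

Condition \eqref{LMI} is a linear matrix inequality in $(\lambda,U_1,U_2)$. The proof adapts the performance estimation method from optimization \cite{DT,THG}; for its use with unknown linear operators see \cite{BHG}.

\begin{proof}
We evaluate quadratic forms on $H$-valued variables by replacing products with inner products. A form then becomes a linear function of the Gram matrix of its $3s+1$ arguments.

\emph{Sufficiency.} By density and continuity we may assume $u_n\in\operatorname{dom}K$. Then all stages lie in $\operatorname{dom}K$. Take $x$ from \eqref{stage}, $y=Px$, $w=Kx$ and $r=f(v_s)-f(v_0)$. By \eqref{stage}, the quantities \eqref{gd} are $g_j=\E'(v_j)$ and $d_j=f(v_j)-f(v_0)$. With $\Phi$ as in \eqref{choice}, inequality \eqref{interp} gives
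\begin{equation}\label{incr}
\E(v_s)-\E(v_0)=(g_0,x_s)+\tfrac12(w_s,x_s)+\Phi(x_s)-\Phi(x_0)\le\Psi_\lambda(x,y,w,r).
\end{equation}
The matrices with entries $(x_i,Px_j)$ and $(x_i,Kx_j)$ are symmetric and positive-semidefinite. In case (a) the last two terms of \eqref{LMI} are therefore nonnegative, so $\Psi_\lambda\le0$. In case (b), represent $P$ and $K$ as multiplication by functions $p,k\ge0$ and integrate the assumed inequality.

\emph{Necessity.} Let $\mathcal C$ be the set of Gram matrices of $(x,Px,Kx,r)$, where $H$ is any Euclidean space, $x\in H^s$, $r\in H$, $P$ is symmetric positive-definite and $K$ is symmetric positive-semidefinite. In case (b) we also require $PK=KP$. Scaling and direct sums show that $\mathcal C$ is a convex cone.

Suppose $\Gamma\in\mathcal C$ and $(\Phi_j)\in\R^{s+1}$ satisfy \eqref{interp}. Let $\Phi$ be an interpolant, and take $F(u)=(g_0,u)+\Phi(u)$, $G=-P^{-1}$, $\tau=1$ and $u_n=0$. Then $\E'(x_j)=g_j$ for $j<s$, so $x$ solves \eqref{stage}. Energy decay gives
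\begin{equation}\label{obj}
(g_0,x_s)+\tfrac12(w_s,x_s)+\Phi_s-\Phi_0\le0 .
\end{equation}
Thus the linear inequalities \eqref{interp} imply \eqref{obj} on the convex set $\mathcal C\times\R^{s+1}$.

These constraints hold strictly, for all $i\ne j$, at some point. To see this, take one step from $u_n=0$ with $H=\R$, $K=0$, $P=\beta$ and $f(u)=\beta(1+\kappa u)$, where $0<\beta\kappa<L$. Then $x_i=-\xi_i(1,\kappa)$, and by \eqref{lead} we can choose $\kappa$ so that $x_0,\dots,x_s$ are distinct. With $\Phi_j=\beta\kappa x_j^2/2$,
\[
q_{ij}-(\Phi_j-\Phi_i)=\frac{L^2-\beta^2\kappa^2}{4L}(x_j-x_i)^2>0 .
\]
By the multiplier theorem for convex inequalities \cite[Theorem 21.1]{Roc}, there are therefore $\lambda_{ij}\ge0$ such that
\[
\Psi_\lambda+\Phi_s-\Phi_0-\sum\lambda_{ij}(\Phi_j-\Phi_i)\le0\qquad\text{on }\mathcal C\times\R^{s+1}.
\]
The numbers $\Phi_j$ are free, so the weights are admissible and $\Psi_\lambda\le0$ on $\mathcal C$. Taking $H=\R$, and letting $p\downarrow0$ where needed, proves (b).

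For (a), consider three closed convex cones of symmetric matrices $\Gamma$ of size $3s+1$. The cone $\mathcal C_0$ consists of the positive-semidefinite matrices. The cones $\mathcal C_1$ and $\mathcal C_2$ consist of those whose $xy$ block, respectively $xw$ block, is symmetric and positive-semidefinite. Their relative interiors are obtained by replacing ``semidefinite'' with ``definite''. They have a common point, namely the Gram matrix of $(x,x+y',x+w',r)$ for an orthonormal family $(x,y',w',r)$.

Every $\Gamma$ in all three relative interiors belongs to $\mathcal C$. Indeed, realize $\Gamma$ by vectors in $\R^{3s+1}$, and let $X$ and $Y$ have columns $x_i$ and $y_i$. Let $\Pi$ be the orthogonal projection onto the complement of the range of $X$. Then
\[
P=Y(X^TY)^{-1}Y^T+\Pi
\]
is symmetric positive-definite and $PX=Y$. The operator $K$ is constructed in the same way.

By density, $\Psi_\lambda\le0$ on $\mathcal C_0\cap\mathcal C_1\cap\mathcal C_2$. When the relative interiors of closed convex cones meet, the polar of their intersection is the sum of their polars \cite[Corollary 16.4.2]{Roc}. The polar of $\mathcal C_0$ consists of the nonpositive forms. Those of $\mathcal C_1$ and $\mathcal C_2$ consist of the forms $-x^TU_1y$ and $-x^TU_2w$ with $U_1,U_2$ as in (a). This proves \eqref{LMI}.
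\end{proof}

\begin{remark}
The argument of \cite{FTY} corresponds to the weights $\lambda_{i-1,i}=1$, all others being zero, together with the bound $q_{i-1,i}\le(d_{i-1},x_i-x_{i-1})+\frac L2\|x_i-x_{i-1}\|^2$.
\end{remark}

\section{Implicit-explicit Runge--Kutta schemes}\label{sec5}

\subsection{Example 1: a second-order scheme}
The scheme ARS(2,2,2) of \cite{ARS} is regular, with $a=1-1/\sqrt2$ and
\[
A=\begin{pmatrix}a&0\\1-a&a\end{pmatrix},\qquad\hat A=\begin{pmatrix}a&0\\1-\frac1{2a}&\frac1{2a}\end{pmatrix}.
\]
With $t=a/(z+a)\in(0,1]$ and $\kappa_*=2-\sqrt2$ we find
\[
\varphi=(2+\sqrt2)t+(3+2\sqrt2)(\kappa_*-\kappa)t^2,\qquad 2-\kappa\varphi(0,\kappa)=(3+2\sqrt2)(\kappa-\kappa_*)^2 .
\]
For $0\le\kappa<\kappa_*$ the function $\varphi$ is positive and increasing in $t$, so $\psi>0$. At $\kappa_*$ the function $\psi(0,\cdot)$ has a double zero, so \eqref{strip} fails for $\kappa_\alpha\ge\kappa_*$. By Theorem \ref{alpha}, \emph{some $\beta$ makes the scheme energy diminishing on $\FLc$ if and only if $\alpha>1/\sqrt2$.} The sufficient condition in \cite[\S5.2]{FTY} is $\alpha\ge\frac12+\sqrt2$.

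\subsection{Example 2: third-order schemes}
Let $u_{n+1}=v_4$ and
\[
A=\begin{pmatrix}\frac12&0&0&0\\[2pt]\frac16&\frac12&0&0\\[2pt]-\frac12&\frac12&\frac12&0\\[2pt]\frac32&-\frac32&\frac12&\frac12\end{pmatrix},\qquad
\hat A=\begin{pmatrix}\frac12&0&0&0\\[2pt]\frac{11}{18}&\frac1{18}&0&0\\[2pt]\frac{2+\vartheta}3&-\frac{1+8\vartheta}6&\vartheta&0\\[2pt]\frac14&\frac74&\frac34&-\frac74\end{pmatrix}.
\]
For $\vartheta=\frac12$ this is ARS(4,4,3), for which neither $H_0$ nor $Q$ is positive-definite \cite[Example 4]{FTY}. The third row of $\hat A$ enters the conditions for order three only through its sum $\frac12$ and through $\hat a_{32}c_1+\hat a_{33}c_2=-\frac1{12}$. So every member of the family has order three. All members share the same $L$-stable implicit part, and hence are nondegenerate.

With $t=1/(1+2z)\in(0,1]$, forward substitution gives
\[
\varphi(z,0)=2t+2t^2+2t^3+(2\vartheta-1)t^4 .
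\]
By Theorem \ref{main}, \emph{stabilization constants exist if and only if $\vartheta>-\frac52$.} In particular, third order and an $L$-stable implicit part do not guarantee their existence.

For $\vartheta=\frac12$ the same computation gives
\[
\varphi(z,\kappa)=2t+2(1-\kappa)t^2+\big(2-4\kappa+\tfrac43\kappa^2\big)t^3-\tfrac1{18}\kappa(18-5\kappa-7\kappa^2)t^4 .
\]
Let $0\le\kappa\le1$. The coefficient of $t^4$ lies in $[-1,0]$, and that of $t^3$ lies between $-\frac23$ and $-\frac23+\frac83(1-\kappa)$. Hence
\[
\frac t3\le\varphi\le2t-\frac23t^3+\frac{14}3(1-\kappa)\le6-\frac{14}3\kappa,\qquad\kappa\varphi\le\frac{27}{14}<2 .
\]
Thus $\psi>0$ on $[0,\infty)\times[0,1]$. \emph{The scheme ARS(4,4,3) is energy diminishing on $\FLc$ with $\alpha=0$ and $\beta\ge CL$, for an absolute constant $C$.} Theorem \ref{ACCH}(a) also applies with $\alpha=0$.

\subsection{Example 3: extrapolation of the first-order scheme}
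Fix distinct positive integers $m_1,\dots,m_k$. Let $u^{(j)}$ be the result of $m_j$ steps of size $\tau/m_j$ of the stabilized Euler scheme ($A=\hat A=1$), starting from $u_n$. Richardson extrapolation sets
\[
u_{n+1}=\sum_{j=1}^k\ell_ju^{(j)},\qquad\ell_j=\prod_{i\ne j}\frac{m_j}{m_j-m_i}.
\]
This method has classical order $k$ \cite[\S II.9]{HNW}. It has the form \eqref{scheme}, with the Euler substeps as stages. We claim that $\psi>0$ on $[0,\infty)\times[0,1]$.

We use the partial fraction identity
\begin{equation}\label{pf}
\sum_j\frac{\ell_j}{1+m_jz}=\prod_j\frac1{1+m_jz}.
\end{equation}
For $\kappa=0$ it gives
\[
\psi(z,0)=\varphi(z,0)=\sum_j\frac{\ell_jm_j}{1+m_jz}=\frac1z\Big(1-\prod_j\frac1{1+m_jz}\Big)>0,
\]
with the value $\sum_jm_j$ at $z=0$.

For $0<\kappa\le1$ we must show that $|R|<1$. We have $R(0,1)=0$. At the other points,
\[
R(z,\kappa)=\sum_j\ell_j\,r(m_j),\qquad r(m)=\Big(1-\frac{\kappa}{1+mz}\Big)^m=\exp\Big(-\int_{1-\kappa}^1\frac{m\,d\sigma}{mz+\sigma}\Big).
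\]
As a function of $m>0$, the integral is positive, tends to $0$ as $m\to0$, and has a completely monotone derivative. Hence $r$ is completely monotone. By Bernstein's theorem \cite[\S XIII.4]{Fel}, $r(m)=\int e^{-my}\,\nu(dy)$ for a probability measure $\nu$ on $[0,\infty)$. Since $r(1)<1$, this measure is not concentrated at $0$.

Termwise integration of the series of the Bessel function $J_0$ gives
\[
e^{-my}=\int_0^\infty J_0(2\sqrt{yt})\,\frac{e^{-t/m}}{m}\,dt .
\]
Therefore
\[
R(z,\kappa)=\iint J_0(2\sqrt{yt})\,\varrho(t)\,dt\,\nu(dy),\qquad\varrho(t)=\sum_j\frac{\ell_j}{m_j}e^{-t/m_j}.
\]
The Laplace transform of $\varrho$ is \eqref{pf}. So $\varrho$ is the convolution of the exponential densities with means $m_j$, and is itself a probability density. Since $|J_0|<1$ on $(0,\infty)$, we conclude that $|R|<1$.

By Theorem \ref{alpha}, \emph{every such extrapolation is energy diminishing on $\FLc$ with $\alpha=0$ and $\beta\ge C(m_1,\dots,m_k)L$.} Theorem \ref{ACCH}(a) again applies with $\alpha=0$.

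\section{Concluding remarks}\label{sec6}

The sign of one rational function decides whether stabilization can make a nondegenerate scheme \eqref{scheme} unconditionally energy diminishing. The answer is the same for Lipschitz flows, for coercive locally Lipschitz flows and for scalar equations. Theorems \ref{alpha} and \ref{lmi} describe the admissible constants exactly.

The necessity statements in Section \ref{sec4} concern whole classes of flows, and a particular equation may allow smaller constants. The explicit constant $10\Lambda^4/\mu$ is crude. This matters in practice because large stabilizers enlarge the truncation error. For regular schemes the best constants are determined by Theorem \ref{lmi}, but we have not computed them. Optimizing tableaux against that condition is a natural next step.

\begin{thebibliography}{99}

\bibitem{ARS} U.~M. Ascher, S.~J. Ruuth and R.~J. Spiteri, \emph{Implicit-explicit Runge--Kutta methods for time-dependent partial differential equations}, Appl. Numer. Math. 25 (1997), 151--167.

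\bibitem{BHG} N. Bousselmi, J.~M. Hendrickx and F. Glineur, \emph{Interpolation conditions for linear operators and applications to performance estimation problems}, SIAM J. Optim. 34 (2024).

\bibitem{DT} Y. Drori and M. Teboulle, \emph{Performance of first-order methods for smooth convex minimization: a novel approach}, Math. Program. 145 (2014), 451--482.

\bibitem{Fel} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{FSY} Z. Fu, J. Shen and J. Yang, \emph{Higher-order energy-decreasing exponential time differencing Runge--Kutta methods for gradient flows}, arXiv:2402.15142.

\bibitem{FTY} Z. Fu, T. Tang and J. Yang, \emph{Energy diminishing implicit-explicit Runge--Kutta methods for gradient flows}, Math. Comp. 93 (2024); arXiv:2203.06034.

\bibitem{HL} E. Hairer and C. Lubich, \emph{Energy-diminishing integration of gradient systems}, IMA J. Numer. Anal. 34 (2014), 452--461.

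\bibitem{HNW} E. Hairer, S.~P. N{\o}rsett and G. Wanner, \emph{Solving Ordinary Differential Equations I}, 2nd ed., Springer, 1993.

\bibitem{LQT} D. Li, Z. Qiao and T. Tang, \emph{Characterizing the stabilization size for semi-implicit Fourier-spectral method to phase field equations}, SIAM J. Numer. Anal. 54 (2016), 1653--1681.

\bibitem{LNY} X. Li, K. Niu and J. Yang, \emph{Stability and convergence analysis of unconditionally original energy dissipative implicit-explicit Runge--Kutta methods for the phase field crystal models without Lipschitz assumptions}, arXiv:2601.05780.

\bibitem{LWW} H.-L. Liao, X. Wang and C. Wen, \emph{Average energy dissipation rates of additive implicit-explicit Runge--Kutta methods for gradient flow problems}, arXiv:2410.06463.

\bibitem{QZZ} C. Quan, P. Zheng and Z. Zhou, \emph{A unified framework for original energy dissipation of equilibrium-preserving exponential Runge--Kutta methods for $L^2$ gradient flows}, arXiv:2610.11532.

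\bibitem{Roc} R.~T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{RSSZ} R.~R. Rosales, B. Seibold, D. Shirokoff and D. Zhou, \emph{Unconditional stability for multistep ImEx schemes: theory}, arXiv:1609.04130.

\bibitem{SY} J. Shen and X. Yang, \emph{Numerical approximations of Allen--Cahn and Cahn--Hilliard equations}, Discrete Contin. Dyn. Syst. 28 (2010), 1669--1691.

\bibitem{SLL} J. Shin, H.~G. Lee and J.-Y. Lee, \emph{Unconditionally stable methods for gradient flow using convex splitting Runge--Kutta scheme}, J. Comput. Phys. 347 (2017), 367--381.

\bibitem{THG} A.~B. Taylor, J.~M. Hendrickx and F. Glineur, \emph{Smooth strongly convex interpolation and exact worst-case performance of first-order methods}, Math. Program. 161 (2017), 307--345.

\bibitem{XT} C. Xu and T. Tang, \emph{Stability analysis of large time-stepping methods for epitaxial growth models}, SIAM J. Numer. Anal. 44 (2006), 1759--1779.

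\end{thebibliography}

\end{document}
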